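\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\baselineskip=17pt

\title[Operators with increasing spectrum]{Positive Commutators and Operators with Increasing Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact operator on $L^2(X,\mu)$ such that the spectrum of its compression to $L^2(E)$ increases with the set $E$.
If the singular values of $K$ are $o(n^{-1/2})$, then $K$ is ideal-triangularizable.
If they are only $O(n^{-1/2})$, then $K$ may have no non-trivial invariant closed ideal at all, as the planar Cauchy transform shows.
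This settles a question of Marcoux, Mastnak and Radjavi \cite{MMR}.
We also prove that, in the Schatten class $\cS_3$, weighted Cauchy transforms are the only obstruction to ideal-triangularizability of such operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mu)$ be a $\sigma$-finite measure space. All sets and functions are measurable, and they are considered modulo null sets.
The closed ideals of the complex Banach lattice $L^2(X)$ are the subspaces $L^2(E)$ with $E \subseteq X$, also known as {\it standard subspaces}.
We write $P_E$ for the orthogonal projection onto $L^2(E)$, and $K_E = P_E K|_{L^2(E)}$ for the {\it compression} of a bounded operator $K$.
The operator $K$ is {\it ideal-irreducible} if $\{0\}$ and $L^2(X)$ are its only invariant closed ideals, and it is
{\it ideal-triangularizable} if it leaves invariant all members of some maximal chain of closed ideals.
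It is {\it real} if it preserves real-valued functions, and {\it positive} if it preserves non-negative ones.

The singular values of a compact operator $K$ are $s_1(K) \ge s_2(K) \ge \cdots$, and the Schatten class $\cS_p$ consists of the operators
for which they are $p$-summable. The algebraic multiplicity of $\lambda \neq 0$ as an eigenvalue of $K$ is $m(K,\lambda)$.

Following Marcoux, Mastnak and Radjavi \cite{MMR}, we say that $K$ has {\it increasing spectrum} (relative to standard compressions) if
$$ \sigma(K_E) \subseteq \sigma(K_F) \quad \text{whenever } E \subseteq F . $$
Triangular matrices have this property, and it is inherited by compressions. The following converse was obtained in \cite{MMR}.

\begin{thm}
\label{known}
Let $K$ be an operator on $L^2(X)$ with increasing spectrum. If the measure space is discrete or $K$ has finite rank,
then $K$ is ideal-triangularizable.
\end{thm}

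The question raised in \cite{MMR} is whether increasing spectrum yields a non-trivial invariant closed ideal beyond these two cases.
The case of interest is that of compact operators. Indeed, every positive quasi-nilpotent operator has increasing spectrum.
Such an operator can be ideal-irreducible \cite{Sch}, but by de Pagter's theorem \cite{Pa} it is ideal-triangularizable when it is compact.
An affirmative answer for compact operators would thus be a version of de Pagter's theorem without positivity.
Drnov\v sek \cite{Dr2} studied the question for trace-class kernel operators and sharpened the finite-rank result.
We know of no earlier result for general measure spaces that goes beyond the trace class.

In this paper we show that the answer is negative for compact operators (Theorem \ref{example}), and we locate the point where it changes.
It is affirmative if $s_n(K) = o(n^{-1/2})$, in particular for all Hilbert--Schmidt operators, while $s_n(K) = O(n^{-1/2})$ is not enough
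(Corollary \ref{sharp}). The affirmative part comes from a description of the obstruction in the class $\cS_3$ (Theorem \ref{main}).

Our reduction to ideal-irreducible blocks is taken from Drnov\v sek's proof of the following theorem \cite[Theorem 3.1]{Dr1}.

\begin{thm}
\label{source}
If bounded operators $A$ and $B$ on a Banach lattice satisfy $AB \ge BA \ge 0$ and some power of $AB$ is compact,
then $AB - BA$ is quasi-nilpotent and ideal-triangularizable.
\end{thm}

That proof passes to the ideal-irreducible diagonal blocks of a maximal chain of invariant closed ideals.
It then uses an equality of algebraic multiplicities to show that a positive commutator must vanish on each block.
We work with the same blocks, and we also start from an equality of multiplicities.
No positivity is assumed in our problem, but the equality turns out to produce it:
inside every block of dimension greater than one we find a positive commutator of rank one.
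Such a commutator cannot exist if the singular values are $o(n^{-1/2})$.

\section{Preliminaries}

Passing to an equivalent measure changes none of the notions in this paper, so we assume from now on that $\mu$ is finite.
A function in $L^\infty(X)$ is identified with its multiplication operator, and functions on a subset of $X$ are extended by zero.
We use the {\it bilinear} pairing $\la f, g \ra = \int f g \, d\mu$. The transpose of $K$ with respect to it is $K^t$,
and $a \otimes b$ is the operator $f \mapsto \la f, b \ra a$. Note that $K^t$ is ideal-irreducible whenever $K$ is.

The following facts can be found in \cite{GK}. A product of two operators in $\cS_3$ is Hilbert--Schmidt, and a product of three is of trace class.
By Lidskii's theorem, the trace of a trace-class operator is the sum of its eigenvalues, counted with algebraic multiplicity.
It follows that $T \in \cS_3$ is quasi-nilpotent if $\tr T^n = 0$ for all $n \ge 3$.
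If $T$ is compact and $R$ has rank at most $n$, then
\begin{equation}
\label{kyfan}
|\tr (TR)| \le \|R\| \sum_{j=1}^n s_j(T) .
\end{equation}
Finally, the formula for the determinant of a rank-one perturbation says that, for small $z \in \bC$,
\begin{equation}
\label{det}
1 - \sum_{n=0}^\infty \la T^n a, b \ra z^{n+1} = \exp \Big( - \sum_{n=1}^\infty \frac{z^n}{n} \tr \big( (T + a \otimes b)^n - T^n \big) \Big) .
\end{equation}

We call a map from a complex vector space to the measurable functions on some measure space {\it polynomial}
if its restriction to each complex line is a polynomial with measurable coefficients.

\begin{lem}
\label{poly}
Let $p$ and $q$ be polynomial maps such that $p(D) q(D) = 0$ for all $D$. Then $p(D_1) q(D_2) = 0$ for all $D_1$ and $D_2$.
\end{lem}

\begin{proof}
Restrict both maps to a line through $D_1$ and $D_2$. All coefficients of their product vanish almost everywhere.
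At almost every point we therefore have two scalar polynomials with zero product, and one of them is zero.
\end{proof}

Given a bounded operator $K$ on $L^2(X)$, we put
$$ G_n(D) = (KD)^n K \qquad (D \in L^\infty(X), \ n \ge 0) . $$
For $f, g \in L^2(X)$ and $\varphi \in L^\infty(X)$ we have
\begin{equation}
\label{deriv}
\frac{d}{dt}\Big|_{t=0} \la G_{n+1}(D + t \varphi) f, g \ra = \int \varphi \sum_{i+j=n} \big(G_i(D) f\big) \big(G_j(D)^t g\big) \, d\mu .
\end{equation}
This identity is our source of invariant ideals.

\begin{lem}
\label{support}
Let $Y \subseteq X$ and $f \in L^2(X)$. Let $S$ be the smallest subset of $Y$ that carries all the functions
$P_Y G_n(D) f$ with $n \ge 0$ and $D \in L^\infty(Y)$.
\begin{enumerate}[{\rm (a)}]
\item If $g \in L^2(X)$ satisfies $\la G_n(D) f, g \ra = 0$ for all $n \ge 1$ and $D \in L^\infty(Y)$, then $K^t g = 0$ on $S$.
This applies, in particular, to every $g \in L^2(Y \setminus S)$.
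\item If $Y = X$, $Kf \neq 0$ and $K$ is ideal-irreducible, then $S = X$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $D \in L^\infty(Y)$. By \eqref{deriv}, for almost every $x \in Y$ the formal power series
$\sum_i (G_i(D) f)(x) z^i$ and $\sum_j (G_j(D)^t g)(x) z^j$ have zero product. If $(K^t g)(x) \neq 0$, then the second series is non-zero,
and so the first one vanishes. This proves (a). When $Y = X$, part (a) says that $L^2(S)$ is invariant under $K$, and (b) follows.
\end{proof}

The operators that we study need not have kernels. To deal with this we use Schur multipliers, localized to rectangles as in \cite{STT}.
A {\it rectangle} is a product $E \times F$ of two sets of positive measure. A {\it multiplier} on it is a function
$$ w(x,y) = \sum_{k=1}^\infty \xi_k(x) \eta_k(y) , $$
where $\xi = (\xi_k) \colon E \to \ell^2$ and $\eta = (\eta_k) \colon F \to \ell^2$ are bounded.
Direct sums and tensor products show that the multipliers form an algebra of bounded functions.

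If $T \colon L^2(F) \to L^2(E)$ is a Hilbert--Schmidt operator, let $w \circ T$ be the operator obtained by multiplying its kernel by $w$.
Since $w \circ T = \sum_k \xi_k T \eta_k$, the Cauchy--Schwarz inequality gives $\|w \circ T\| \le \|\xi\|_\infty \|\eta\|_\infty \|T\|$.
Hence $w \circ T$ is defined by continuity for every compact $T$. This action is bilinear, it satisfies $(w w') \circ T = w \circ (w' \circ T)$,
and it commutes with restriction to subrectangles.

\begin{lem}
\label{mult}
Let $E \times F$ be a rectangle.
\begin{enumerate}[{\rm (a)}]
\item The kernels of countably many trace-class operators from $L^2(F)$ to $L^2(E)$ all become multipliers after suitable sets of
arbitrarily small measure are removed from $E$ and $F$.
\item If $w$ is a non-zero multiplier on $E \times F$, then $1/w$ is a multiplier on some subrectangle.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the Schmidt expansion, the $n$-th kernel has the above form with square-integrable $\xi$ and $\eta$.
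These two functions are bounded outside sets of measure less than $\epsilon 2^{-n}$.

(b) There are vectors $\xi^0$ and $\eta^0$ in the essential ranges of $\xi$ and $\eta$ such that $c = \sum_k \xi^0_k \eta^0_k \neq 0$.
Consider the subrectangle on which $\|\xi - \xi^0\| < \epsilon$ and $\|\eta - \eta^0\| < \epsilon$. Since
$$ w - c = \sum_k (\xi_k - \xi_k^0) \eta_k + \sum_k \xi_k^0 (\eta_k - \eta_k^0) , $$
the multiplier $1 - w/c$ is represented there by two $\ell^2$-valued functions of norm $O(\epsilon^{1/2})$.
For small $\epsilon$, the direct sums of their tensor powers are bounded, and they represent $\sum_{n \ge 0} (1 - w/c)^n = c/w$.
\end{proof}

Let $\mu(E) > 0$. We say that a compact operator $T$ on $L^2(E)$ is of {\it Cauchy type} if
\begin{equation}
\label{cauchy}
\zeta T - T \zeta = a \otimes b
\end{equation}
for some $\zeta \in L^\infty(E)$ and some $a, b \in L^2(E)$ that are non-zero almost everywhere.
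Formally, $T$ is then the weighted Cauchy transform with kernel $a(x) b(y) / (\zeta(x) - \zeta(y))$.
Multiplying $T$ on both sides by unimodular functions, we can arrange that $a, b > 0$, so that \eqref{cauchy} is a positive commutator.
The next lemma restricts such commutators. The projections in its proof are those of the Weyl--von Neumann--Berg theorem \cite{Be};
see \cite{Vo} for their systematic use with ideal norms.

\begin{lem}
\label{commutator}
Let $T$ be of Cauchy type on $L^2(E)$, with $\zeta$ as in \eqref{cauchy}. Then
\begin{enumerate}[{\rm (a)}]
\item $T$ is ideal-irreducible, and $E$ is not an atom;
\item $\inf_n n^{-1/2} \sum_{j=1}^n s_j(T) > 0$;
\item $\zeta$ is not real-valued.
\end{enumerate}
\end{lem}

\begin{proof}
A closed ideal invariant under $T$ is invariant under $a \otimes b$, and so it is trivial.
Commutators on a one-dimensional space are zero. This gives (a).

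For (b) we may assume that $a, b > 0$. Put the range of $\zeta$ in a square of side $L$, and divide it into $N^2$ equal squares.
Let $E_i$ be their preimages under $\zeta$. There is a function $\zeta_N$, constant on each $E_i$, such that
$\theta = \zeta - \zeta_N$ satisfies $\|\theta\|_\infty \le L/N$.
Let $Q$ be the orthogonal projection onto the span of the functions $P_{E_i} a$.
It has rank at most $N^2$, it commutes with $\zeta_N$, and $Qa = a$. By \eqref{kyfan},
$$ 0 < \la a, b \ra = \tr \big( Q (\zeta T - T \zeta) \big) = \tr \big( T (Q \theta - \theta Q) \big) \le \frac{2L}{N} \sum_{j=1}^{N^2} s_j(T) . $$
Taking $N = \lfloor \sqrt{n} \rfloor$ we obtain (b).

If $\zeta$ were real-valued, we could use $N$ intervals in place of the $N^2$ squares.
The upper bound would become $\frac{2L}{N} \sum_{j=1}^N s_j(T)$, which tends to $0$ because $T$ is compact.
\end{proof}

\section{Results}

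We begin with the negative answer to the question of \cite{MMR}. The analytic facts behind it are classical.
The absence of eigenvalues is the Liouville theorem for generalized analytic functions \cite{Ve},
and the spectral theory of the Cauchy transform on bounded domains has been studied, for instance, in \cite{AKL}.

\begin{thm}
\label{example}
Let $\Omega \subset \bC$ be the open unit square with area measure $\mu$, and define $K$ on $L^2(\Omega)$ by
$$ (Kf)(z) = \frac{1}{\pi} \int_\Omega \frac{f(w)}{z - w} \, d\mu(w) . $$
Then $K$ is an ideal-irreducible compact operator with $s_n(K) = O(n^{-1/2})$, and every compression $K_E$ is quasi-nilpotent.
In particular, $K$ has increasing spectrum.
\end{thm}

\begin{proof}
For $f \in L^2(\Omega)$, let $Cf$ be the function given by the same integral on the whole plane.
Then $Cf \in W^{1,2}_{\rm loc}(\bC)$, $\bar\partial Cf = f$ and $\|\partial Cf\|_{L^2(\bC)} = \|f\|_2$; see \cite[Chapter 4]{AIM}.
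Thus $K$ maps $L^2(\Omega)$ boundedly into $W^{1,2}(\Omega)$.
Expansion in double cosine series shows that the embedding of $W^{1,2}(\Omega)$ into $L^2(\Omega)$ has singular values $O(n^{-1/2})$,
and so the same holds for $K$.
With $\zeta(z) = z$ we have $\zeta K - K \zeta = \pi^{-1} \, 1 \otimes 1$. Hence $K$ is ideal-irreducible by Lemma \ref{commutator}(a).

Suppose that $K_E f = \lambda f$ with $f \in L^2(E)$ and $\lambda \neq 0$. The function $u = Cf$ tends to $0$ at infinity and satisfies
$\bar\partial u = f = \lambda^{-1} 1_E u$. The function $\phi = \lambda^{-1} C 1_E$ is bounded and belongs to $W^{1,2}_{\rm loc}(\bC)$, so that
$$ \bar\partial (e^{-\phi} u) = e^{-\phi} (\bar\partial u - \lambda^{-1} 1_E u) = 0 . $$
By Weyl's lemma, $e^{-\phi} u$ is an entire function. As it tends to $0$ at infinity, we get $u = 0$, and then $f = \bar\partial u = 0$.
Therefore the compact operator $K_E$ has no non-zero eigenvalue.
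\end{proof}

Our main theorem says that every counterexample in $\cS_3$ contains an operator of this kind.

\begin{thm}
\label{main}
Let $K \in \cS_3$ be an operator on $L^2(X)$ with increasing spectrum. Then $K$ is ideal-triangularizable if and only if
none of its compressions $K_E$ is of Cauchy type. If $K$ is real, then it is ideal-triangularizable.
\end{thm}

The proof needs four lemmas. Let $A_1, A_2, \ldots$ be the atoms of $X$, if there are any, and let $X_c$ be the complement of their union.
Put $e_i = \mu(A_i)^{-1/2} 1_{A_i}$ and $k_{ij} = \la K e_j, e_i \ra$.
We call $D \in L^\infty(X)$ {\it admissible} if its value on each atom is $0$ or $1$; there is no restriction on $X_c$.
The first lemma is the equality of multiplicities. Arguments of this kind go back to \cite{MMR} and \cite{Dr2}.

\begin{lem}
\label{count}
Let $K \in \cS_3$ have increasing spectrum. Then $k_{ij} k_{ji} = 0$ for $i \neq j$, and
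\begin{equation}
\label{multiplicity}
m(K_E, \lambda) = \# \{ i : A_i \subseteq E, \ k_{ii} = \lambda \}
\end{equation}
for all $E \subseteq X$ and $\lambda \neq 0$. Moreover, for every admissible $D$,
\begin{equation}
\label{traces}
\tr (DK)^n = \sum_{i \, : \, D = 1 \text{ on } A_i} k_{ii}^n \qquad (n \ge 3) .
\end{equation}
\end{lem}

\begin{proof}
Consider the directed graph with an edge from $i$ to $j$ whenever $i \neq j$ and $k_{ij} \neq 0$.
Suppose that it has a cycle, and take a shortest one. There are no further edges between its vertices.
The compression of $K$ to the corresponding atoms therefore has characteristic polynomial $\prod_i (\lambda - k_{ii}) - c$ with $c \neq 0$.
None of its diagonal entries is an eigenvalue, which is impossible since the spectrum is increasing.
So there are no cycles. In particular, $k_{ij} k_{ji} = 0$ for $i \neq j$. Also, if $E$ is a finite union of atoms, then the matrix of $K_E$ is triangular
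in a suitable order, and \eqref{multiplicity} holds.

Choose a closed disc with centre $\lambda$ that contains no point of $\sigma(K) \cup \{0\}$ except possibly $\lambda$.
For every $E$ the spectrum of $P_E K P_E$ lies in $\sigma(K) \cup \{0\}$, and so $m(K_E, \lambda)$ is the rank of the Riesz projection
of $P_E K P_E$ for this fixed disc. As $K$ is compact, the map $E \mapsto P_E K P_E$ is continuous from the metric $\mu(E \triangle F)$ to the operator norm.
Hence $m(K_E, \lambda)$ is a locally constant function of $E$. It does not change when $E \cap X_c$ is shrunk continuously to the empty set.
What remains of $E$ is an increasing limit of finite unions of atoms, and \eqref{multiplicity} follows.

By Lidskii's theorem, \eqref{traces} now holds for $D = 1_E$.
The function $D \mapsto \tr (DK)^n$ is weak$^*$ continuous on bounded sets. This is clear if $K$ has finite rank,
and it follows in general by approximation in $\cS_3$.
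On the non-atomic set $X_c$, the characteristic functions are weak$^*$ dense among the functions with values in $[0,1]$.
Thus \eqref{traces} holds for admissible $D$ with $0 \le D \le 1$.
Finally, every element of $L^\infty(X_c)$ is a linear combination of four functions with values in $[0, 1/4]$,
and a polynomial on $\bC^4$ that is constant on $[0,1]^4$ is constant. This gives \eqref{traces} for all admissible $D$.
\end{proof}

\begin{lem}
\label{atoms}
Let $K \in \cS_3$ be ideal-irreducible and have increasing spectrum. Then either $X$ is an atom or $\mu$ is non-atomic.
\end{lem}

\begin{proof}
Suppose that there is an atom $A_1$. Write $e = e_1$, $d = k_{11}$ and $Y = X \setminus A_1$, and put $c_n(D) = \la G_n(D) e, e \ra$. We claim that
\begin{equation}
\label{noreturn}
c_n(D) = 0 \qquad (n \ge 1, \ D \in L^\infty(Y)) .
\end{equation}

First let $D \in L^\infty(Y)$ be admissible. We apply \eqref{det} to $T = KD$ and $T + Ke \otimes e = K(D + 1_{A_1})$.
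The trace on its right-hand side equals $d$ for $n = 1$ and $d^2 + 2 c_1(D)$ for $n = 2$. By \eqref{traces}, it equals $d^n$ for $n \ge 3$. Therefore
\begin{equation}
\label{gauss}
1 - \sum_{n=0}^\infty c_n(D) z^{n+1} = (1 - dz) \exp(- c_1(D) z^2) .
\end{equation}
The coefficients of $z^4$ give $c_1(D)^2 = -2 c_3(D)$. If $D \in L^\infty(X_c)$, then all its multiples are admissible.
Since the two sides are homogeneous of different degrees, $c_1(D) = 0$ for such $D$.
We also have $c_1(1_{A_j}) = k_{1j} k_{j1} = 0$ for $j \neq 1$.
As $c_1(D) = \int D \, (Ke)(K^t e) \, d\mu$, it follows that $c_1 = 0$ on $L^\infty(Y)$.
Now \eqref{gauss} yields \eqref{noreturn} for admissible $D$.

Fix $\delta > 0$ with $\delta \|K\| < 1$. For $D \in L^\infty(Y)$ with $\|D\|_\infty \le \delta$, let
$$ \gamma(D) = \sum_{n=0}^\infty c_n(D) = \la (I - KD)^{-1} K e, e \ra . $$
We have shown that $\gamma(D) = d$ if the value of $D$ on each atom is $0$ or $\delta$.
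Varying the value $t$ of $D$ on one atom perturbs $KD$ by multiples of a fixed operator of rank at most one.
Thus $\gamma$ is a fractional linear function of $t$, and it is constant if its values at $0$ and $\delta$ agree.
By induction, $\gamma(D) = d$ if $D$ equals $0$ or $\delta$ on all but finitely many atoms.
Any $D$ in the domain of $\gamma$ is a bounded pointwise limit of such functions $D_N$, and $K D_N \to K D$ in norm.
So $\gamma$ is constant, and its homogeneous parts give \eqref{noreturn}.

Let $S \subseteq Y$ be the set of Lemma \ref{support} for $f = e$. By that lemma and \eqref{noreturn}, $K^t g$ vanishes on $S$
both for $g = e$ and for $g \in L^2(Y \setminus S)$. Hence $L^2(S)$ is invariant under $K$. Since it does not contain $e$, the set $S$ is null.
In particular, $P_Y K e = 0$. Then $L^2(A_1)$ is invariant under $K$, and so $X = A_1$.
\end{proof}

In the next two lemmas we assume that
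\begin{equation}
\label{standing}
\begin{gathered}
\text{$\mu$ is non-atomic, and $K \in \cS_3$ is ideal-irreducible} \\
\text{and has increasing spectrum.}
\end{gathered}
\end{equation}
In this case \eqref{traces} reads
\begin{equation}
\label{zero}
\tr (DK)^n = 0 \qquad (n \ge 3, \ D \in L^\infty(X)) .
\end{equation}
Consequently, $KD$ is quasi-nilpotent for every $D$. We shall use this together with a simple observation:
if $\|f_n\|_2^{1/n} \to 0$, then $\sum_n f_n(x) z^n$ is an entire function of $z$ for almost every $x$.

\begin{lem}
\label{long}
Assume \eqref{standing}, and let $E \times F$ be a rectangle. Then there are arbitrarily large $n$ such that
$P_E G_n(D) P_F \neq 0$ for some $D \in L^\infty(X)$.
\end{lem}

\begin{proof}
We have $K P_F \neq 0$, since otherwise every subset of $F$ would give an invariant ideal. Likewise $K^t P_E \neq 0$.
Choose $f \in L^2(F)$ and $g \in L^2(E)$ with $Kf \neq 0$ and $K^t g \neq 0$.
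By Lemma \ref{support}(b), there is an $n$ such that $P_E G_n(D) f \neq 0$ for some $D$.
Suppose that there is a largest such $n$, and call it $N$. Then $\la G_n(D) f, g \ra = 0$ for all $n > N$ and all $D$.

Fix $D$. By \eqref{deriv}, for almost every $x \in E$ the product
$$ \Big( \sum_{i=0}^N (G_i(D) f)(x) z^i \Big) \Big( \sum_{j=0}^\infty (G_j(D)^t g)(x) z^j \Big) $$
has no terms of degree $N$ or higher, and its second factor is entire.
If $(G_N(D) f)(x) \neq 0$, then the first factor has $N$ zeros, counted with multiplicity. The product must then be zero, and so is the second factor.
Thus $(G_N(D) f)(G_j(D)^t g) = 0$ on $E$ for all $j$ and $D$. By Lemma \ref{poly},
$$ (G_N(D_1) f)(G_j(D_2)^t g) = 0 \quad \text{on } E $$
for all $j$, $D_1$ and $D_2$. Lemma \ref{support}(b), applied to $K^t$ and $g$, now shows that $P_E G_N(D_1) f = 0$ for all $D_1$.
This contradicts the choice of $N$.
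\end{proof}

The following lemma is the central step. It shows that \eqref{zero} forces $K$ to have a kernel on many rectangles.

\begin{lem}
\label{kernel}
Assume \eqref{standing}. Then every rectangle contains a rectangle $E \times F$ such that $P_E K P_F$ and $P_F K P_E$ are
Hilbert--Schmidt operators whose kernels are non-zero almost everywhere on $E \times F$ and $F \times E$, respectively.
\end{lem}

\begin{proof}
We start with the given rectangle $E \times F$ and shrink it several times without changing its name.
Consider the operators
$$ U_n(D) = P_E G_n(D) P_F , \qquad V_n(D) = P_E G_n(D)^t P_F $$
from $L^2(F)$ to $L^2(E)$. For $n \ge 1$ they are Hilbert--Schmidt, with kernels $u_n(D)$ and $v_n(D)$, and for $n \ge 2$ they are of trace class.
The assertion concerns $U_0$ and $V_0$, which do not depend on $D$.

By Lemmas \ref{long} and \ref{mult}, we may assume that $u_m(D_1)$ is non-zero almost everywhere for some $m \ge 3$ and some $D_1$.
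By Lemma \ref{long} for the rectangle $F \times E$, there are $l \ge 3$ and $D_2$ with $v_l(D_2) \neq 0$.
Lemma \ref{poly} then gives a single $D$ with $u_m(D) v_l(D) \neq 0$. We fix this $D$ and omit it from the notation.
Using Lemma \ref{mult} again, we may assume that $u_n$ and $v_n$ are multipliers for all $n \ge 2$, and that $1/u_m$ and $1/v_l$ are multipliers as well.

Let $\varphi \in L^\infty(E)$ and $\psi \in L^\infty(F)$. By \eqref{zero}, the coefficient of $st$ in $\tr ((D + s \varphi + t \psi) K)^{n+2}$ is zero, that is,
\begin{equation}
\label{second}
\sum_{i+j=n} \tr (\varphi U_i \psi V_j^t) = 0 \qquad (n \ge 1) .
\end{equation}
If $U_i$ and $V_j$ are Hilbert--Schmidt, the corresponding term is the integral of $\varphi(x) u_i(x,y) v_j(x,y) \psi(y)$ over $E \times F$.
For $n \ge 2$ the two extreme terms are
\begin{align*}
\tr (\varphi U_0 \psi V_n^t) &= \la (v_n \circ U_0) \psi, \varphi \ra , \\
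\tr (\varphi U_n \psi V_0^t) &= \la (u_n \circ V_0) \psi, \varphi \ra .
\end{align*}
Indeed, these formulas hold with finite-rank operators in place of $U_0$ and $V_0$, and both sides are norm continuous in those operators.
Put $h_n = \sum_{i=1}^{n-1} u_i v_{n-i}$. If $n \ge 3$, each summand has a bounded factor, so $h_n$ is the kernel of a Hilbert--Schmidt operator $H_n$.
Thus \eqref{second} gives
\begin{equation}
\label{system}
v_n \circ U_0 + u_n \circ V_0 = - H_n \qquad (n \ge 3) .
\end{equation}
Eliminating $V_0$ between the $m$-th and the $n$-th equation, we obtain
\begin{equation}
\label{eliminate}
(u_m v_n - u_n v_m) \circ U_0 = u_n \circ H_m - u_m \circ H_n \qquad (n \ge 3) .
\end{equation}

Suppose that $u_m v_n - u_n v_m = 0$ for all $n \ge 3$. Together with \eqref{eliminate} this means that
$$ v_n = c \, u_n \quad \text{and} \quad h_n = c' u_n \qquad (n \ge 3) , $$
where $c = v_m / u_m$ and $c' = h_m / u_m$. The function $c$ is non-zero almost everywhere, because $v_l$ is.
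Since $KD$ is quasi-nilpotent and $G_n = (KD)^{n-1} G_1$, we have $\|u_n\|_2^{1/n} \to 0$.
Hence, at almost every point of $E \times F$, the series $\rho(z) = \sum_{n \ge 3} u_n z^n$ is entire, and the definition of $h_n$ gives
$$ \big( u_1 z + u_2 z^2 + \rho(z) \big) \big( v_1 z + v_2 z^2 + c \rho(z) \big) = h_2 z^2 + c' \rho(z) . $$
As $c \neq 0$, this quadratic equation implies that $\rho(z) = O(|z|^2)$ at infinity.
But $\rho$ has a zero of order at least three at the origin, so $\rho = 0$ by Liouville's theorem. This is impossible, since $u_m \neq 0$.

Therefore $u_m v_n - u_n v_m \neq 0$ for some $n \ge 3$. By Lemma \ref{mult}(b), we may assume that its reciprocal is a multiplier.
Then $U_0$ is Hilbert--Schmidt by \eqref{eliminate}, and so is $V_0$ by the $m$-th equation in \eqref{system}.
Let $u_0$ and $v_0$ be their kernels. Now \eqref{second} says that, almost everywhere,
$$ \Big( \sum_{n=0}^\infty u_n z^n \Big) \Big( \sum_{n=0}^\infty v_n z^n \Big) = u_0 v_0 . $$
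Both series are non-zero, because $u_m v_l \neq 0$. It follows that $u_0 v_0 \neq 0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $K$ leaves invariant a maximal chain of closed ideals and that $K_E$ is of Cauchy type.
As $K_E$ is ideal-irreducible, each member of the chain is either orthogonal to $L^2(E)$ or contains it.
The largest member of the first kind and the smallest member of the second kind are adjacent, so they differ by an atom.
Then $E$ is an atom, contrary to Lemma \ref{commutator}(a).

Suppose now that $K$ is not ideal-triangularizable. As in \cite{Dr1}, take a chain $\cC$ that is maximal among the chains of closed ideals invariant under $K$.
It is closed under intersections and closed spans. If two adjacent members of $\cC$ differ by a set $Y$, then $K_Y$ is ideal-irreducible.
If all such sets $Y$ were atoms, then $\cC$ would be a maximal chain of closed ideals. So one of them is not an atom,
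and by Lemma \ref{atoms} it contains no atoms. Replacing $X$ by this set, we may assume \eqref{standing}.

Choose three disjoint sets $F_0, F_1, F_2$ of positive measure. After three applications of Lemma \ref{kernel}, we may assume that for all $i \neq j$
the operator $P_{F_i} K P_{F_j}$ is Hilbert--Schmidt with an almost everywhere non-zero kernel. We denote all six kernels by $k$, and we put $T = K_{F_0}$.
For $y_1 \in F_1$ and $y_2 \in F_2$, let
$$ p_i = k(\cdot, y_i)|_{F_0}, \quad q_i = k(y_i, \cdot)|_{F_0}, \quad \alpha = k(y_1, y_2), \quad \beta = k(y_2, y_1) . $$
For almost every pair $(y_1, y_2)$, the numbers $\alpha$ and $\beta$ are non-zero, and $p_i$, $q_i$ are almost everywhere non-zero functions in $L^2(F_0)$.
We claim that, for almost every pair,
\begin{gather}
q_1 T p_1 + p_1 T^t q_1 = 0 , \label{one} \\
\alpha \, p_1 q_2 + \beta \, p_2 q_1 = 0 , \label{two}
\end{gather}
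and
\begin{multline}
\label{three}
\alpha (q_2 T p_1 + p_1 T^t q_2) + \beta (q_1 T p_2 + p_2 T^t q_1) \\
+ (p_1 q_2) \otimes (p_2 q_1) + (p_2 q_1) \otimes (p_1 q_2) = 0 .
\end{multline}
Here \eqref{two} is an identity in $L^1(F_0)$, while \eqref{one} and \eqref{three} are identities between operators from $L^\infty(F_0)$ to $L^1(F_0)$.

To prove the claim, we polarize \eqref{zero}. For $n \ge 3$ this gives
$$ \sum_\tau \tr (D_1 K D_{\tau(2)} K \cdots D_{\tau(n)} K) = 0 , $$
where $\tau$ runs over the permutations of $\{2, \ldots, n\}$.
Let $\varphi, \psi \in L^\infty(F_0)$ and $\chi_i \in L^\infty(F_i)$, and use the tuples
$(\varphi, \psi, \chi_1)$, $(\varphi, \chi_1, \chi_2)$ and $(\varphi, \psi, \chi_1, \chi_2)$.
Every term is the trace of a product of two Hilbert--Schmidt operators, so it can be computed from kernels. For example,
\begin{align*}
\tr (\varphi K \psi K \chi_1 K \chi_2 K) &= \iint \chi_1(y_1) \chi_2(y_2) \, \alpha \, \la T (p_1 \psi), q_2 \varphi \ra , \\
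\tr (\varphi K \chi_1 K \psi K \chi_2 K) &= \iint \chi_1(y_1) \chi_2(y_2) \, \la p_1 q_2, \varphi \ra \la \psi, p_2 q_1 \ra ,
\end{align*}
with integration over $(y_1, y_2) \in F_1 \times F_2$.
As $\chi_1$ and $\chi_2$ are arbitrary, the three tuples give \eqref{one}, \eqref{two} and \eqref{three}, tested against $\varphi$ and $\psi$,
for almost every $(y_1, y_2)$. The left-hand sides are norm continuous functions of $p_i$, $q_i$, $\alpha$ and $\beta$,
so they take their values almost everywhere in separable subspaces.
Countably many choices of $\varphi$ and $\psi$ therefore suffice to test whether they vanish, and the claim follows.

Fix a pair $(y_1, y_2)$ with all these properties. Choose $E \subseteq F_0$ of positive measure on which $p_1, p_2, q_1, q_2$ and their reciprocals are bounded.
We restrict all functions to $E$, so that \eqref{one} and \eqref{three} become identities between bounded operators on $L^2(E)$, with $K_E$ in place of $T$. Put
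$$ \zeta = p_2 / p_1 , \qquad R = q_1 K_E \, p_1 . $$
Then $R^t = -R$ by \eqref{one}, and $\alpha q_2 = - \beta \zeta q_1$ by \eqref{two}. Substituting into \eqref{three}, we obtain
$$ - 2 \beta (\zeta R - R \zeta) - \frac{2 \beta}{\alpha} \, (p_2 q_1) \otimes (p_2 q_1) = 0 . $$
Multiplication by $1/q_1$ on the left and by $1/p_1$ on the right gives
$$ \zeta K_E - K_E \zeta = - \alpha^{-1} \, p_2 \otimes (\zeta q_1) = \beta^{-1} \, p_2 \otimes q_2 . $$
Thus $K_E$ is of Cauchy type.

If $K$ were real, then $k$ and hence $\zeta$ would be real-valued, which Lemma \ref{commutator}(c) excludes. This proves the last assertion.
\end{proof}

We can now say for which rates of decay of the singular values the question of \cite{MMR} has an affirmative answer.

\begin{cor}
\label{sharp}
Let $K$ be a compact operator on $L^2(X)$ with increasing spectrum. If $s_n(K) = o(n^{-1/2})$, then $K$ is ideal-triangularizable.
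The condition cannot be relaxed to $s_n(K) = O(n^{-1/2})$.
In particular, increasing spectrum implies ideal-triangularizability for all operators of class $\cS_p$,
on all $\sigma$-finite measure spaces, if and only if $p \le 2$.
\end{cor}

\begin{proof}
If $s_n(K) = o(n^{-1/2})$, then $K \in \cS_3$, and for every $E$ we have
$$ \sum_{j=1}^n s_j(K_E) \le \sum_{j=1}^n s_j(K) = o(n^{1/2}) . $$
By Lemma \ref{commutator}(b), no compression of $K$ is of Cauchy type, and so Theorem \ref{main} applies.
The singular values of a Hilbert--Schmidt operator are $o(n^{-1/2})$, since they are non-increasing and square-summable.
On the other hand, the operator of Theorem \ref{example} is not ideal-triangularizable. Its singular values are $O(n^{-1/2})$,
so it belongs to $\cS_p$ for every $p > 2$.
\end{proof}

We do not know whether Theorem \ref{main} remains true for compact operators outside $\cS_3$.
In particular, we do not know whether a compact counterexample can be real.

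\end{document}
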